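\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cat}{\operatorname{CAT}}
\newcommand{\chinf}{\operatorname{ch}(X^\infty)}
\newcommand{\bdinf}{X^\infty}
\newcommand{\bd}{\partial_\infty}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}

\title{Stationary measures on two-dimensional affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
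We classify the stationary measures on the chambers at infinity of a complete separable affine building of type $\tilde A_2$, $\tilde C_2$ or $\tilde G_2$, possibly exotic and non-discrete. The classification holds for every non-elementary action and every probability measure whose support generates a dense subsemigroup. Either there are at most one, two or three ergodic stationary measures, according to the type, or they are described by the compact orbit closures of a group of projectivities. In type $\tilde A_2$ the stationary measure is always unique, as Le~Bars proved for symmetric admissible measures. In type $\tilde C_2$ the answer depends only on the action. This fails in type $\tilde G_2$: we construct an action of a free group for which uniqueness depends on the weights of the generators.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Random walks and exotic buildings}
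By Tits' classification \cite{Tit86}, irreducible affine buildings of dimension at least 3 have an algebraic origin. In dimension 2 there are also many \emph{exotic} buildings \cite{Ron86}. Groups acting on them have no Zariski closure, and one would like to know how much of Furstenberg's theory of random matrix products \cite{Fur73} survives.

Le~Bars \cite[Theorem 2]{LB24} proved that for a non-elementary action of a locally compact second countable group on a complete separable $\tilde A_2$-building, a symmetric admissible measure has a unique stationary measure on the chambers at infinity. This was used in \cite{LLS24} to produce strongly regular elements. For other types, Derimay \cite{Der25} realized the space of chambers at infinity as a Poisson boundary of lattices, Le~Bars, Leibtag and Vigdorovich \cite{LLV26} studied the flag limit set of groups of general type, and Schillewaert \cite{Sch26} showed that random elements are axial.

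The uniqueness theorem is false in types $\tilde C_2$ and $\tilde G_2$, so there the problem is to find all the stationary measures. We solve this problem in the three types. The measure need not be symmetric, need not be related to a Haar measure, and need not have any moment. We assume no substitute for Zariski density, nor the existence of strongly regular elements.

\subsection{Statements of the results for abstract buildings}
The following assumptions are in force throughout.
\begin{itemize}
\item $X$ is a complete separable affine building of type $\tilde A_2$, $\tilde C_2$ or $\tilde G_2$. Its building at infinity $\bdinf$ is a generalized $m$-gon, with $m=3$, $4$ or $6$ respectively.
\item $G$ is a Polish group, for instance a locally compact second countable one, acting continuously on $X$ by type-preserving automorphisms. The action is \emph{non-elementary}: orbits in $X$ are unbounded and orbits in $\bd X$ are infinite.
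\item $\mu\in\prob(G)$ is \emph{generating}: its support generates a dense subsemigroup of $G$.
\end{itemize}
A probability measure $\nu$ on a $G$-space is \emph{stationary} if $\mu*\nu=\nu$. It suffices to describe the \emph{ergodic} ones, that is, the extreme points.

Let $(\Omega,\PP)=(G^\Z,\mu^{\otimes\Z})$, with the left shift $\sigma$. A measurable map $f$ from $\Omega$ to a $G$-space is \emph{equivariant} if $f(\omega)=\omega_0f(\sigma\omega)$ almost surely. An equivariant map is \emph{forward} if it depends only on $(\omega_i)_{i\geq0}$, and \emph{backward} if it depends only on $(\omega_i)_{i<0}$. Forward maps play the role of boundary maps. A \emph{wall} is a geodesic line of $X$ whose endpoints are vertices of $\bdinf$. We call $\mu$ \emph{singular} if there is an equivariant map from $\Omega$ to the set of walls, and \emph{regular} otherwise.

\begin{thmi}[Stationary measures, regular case]\label{thm reg}
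Assume that $\mu$ is regular. Then the number $k$ of ergodic stationary measures on $\chinf$ satisfies $1\leq k\leq m/2$. These measures are
\[\nu_i=\int_\Omega\frac1{|\psi_i(\omega)|}\sum_{C\in\psi_i(\omega)}\delta_C\;d\PP(\omega),\qquad 1\leq i\leq k,\]
where $\psi_1,\dots,\psi_k$ are disjoint forward sets of chambers which together form a gallery. Either all the $\psi_i(\omega)$ are single chambers, or they are all pairs and $k\leq m-3$.
\end{thmi}

In the singular case we show that the wall has a forward endpoint $v_+$ and a backward endpoint $v_-$, which do not depend on the choice of the wall. Let $\Lambda_\pm$ be the support of the law of $v_\pm$, and let $\Lambda_\pm^\circ$ be the set of vertices of $\Lambda_\pm$ having an opposite in $\Lambda_\mp$. The chambers containing a vertex $v$ are the ends of its panel tree $T_v$, and two opposite vertices determine an isometry $[v,w]\colon T_v\to T_w$. Consider the groupoid of isometries between the trees $T_v$, $v\in\Lambda_+^\circ$, generated by the elements of $G$ and the maps $[w,v']\circ[v,w]$ with $w\in\Lambda_-$. Fix $v_0\in\Lambda_+^\circ$, and let $M$ be the isotropy group at $v_0$. Finally, for a chamber $C$ containing $v_+$, let $c_j(C)$ be the $j$-th chamber of the geodesic from $v_+$ to $v_-$ that starts with $c_1(C)=C$.

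\begin{thmi}[Stationary measures, singular case]\label{thm sing}
Assume that $\mu$ is singular.
\begin{enumerate}[label=(\roman*)]
\item The groupoid is transitive, and $M$ fixes a point of $T_{v_0}$. Every compact orbit closure $K$ of $M$ in $\partial T_{v_0}$ carries a unique $M$-invariant probability measure. Denote by $\kappa_v^K$ its transport to $\partial T_v$.
\item The integers $j$ such that $(c_j)_*\kappa^K_{v_+}$ is forward form an interval $\{1,\dots,k(K)\}$, with $1\leq k(K)\leq m/2$.
\item The ergodic stationary measures on $\chinf$ are exactly the pairwise distinct measures
\[\nu_{K,j}=\int_\Omega(c_j)_*\kappa^K_{v_+}\,d\PP,\]
where $K$ is a compact orbit closure and $1\leq j\leq k(K)$.
\end{enumerate}
\end{thmi}

In type $\tilde A_2$ the singular case does not occur. We obtain \cite[Theorem 2 and Proposition 3]{LB24} without symmetry and without reference to a Haar measure.

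\begin{thmi}[Type $\tilde A_2$]\label{thm A2}
If $m=3$, there is a unique stationary measure $\nu$ on $\chinf$. It equals $\int\delta_{\psi(\omega)}\,d\PP(\omega)$ for a forward chamber $\psi$, and $\nu\otimes\nu$-almost every pair of chambers is opposite.
\end{thmi}

In type $\tilde C_2$ the outcome can be read from the action. A \emph{singular subtree} is a non-empty closed convex subset of $X$ which is an $\R$-tree whose ends are vertices of $\bdinf$. The action is \emph{split} if there are vertices $u,w$ of $\bdinf$ such that the Tits angle $\angle(gu,w)$ is $\pi/2$ for all $g\in G$.

\begin{thmi}[Type $\tilde C_2$]\label{thm C2}
Assume that $m=4$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ preserves a singular subtree, then $\mu$ is singular and $\Lambda_+=\Lambda_-$. This set, the group $M$ and the integers $k(K)$ do not depend on $\mu$.
\item Otherwise $\mu$ is regular. There are exactly two ergodic stationary measures on $\chinf$ if the action is split, and there is a unique stationary measure if it is not.
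\end{enumerate}
\end{thmi}

No criterion of this kind exists in type $\tilde G_2$.

\begin{thmi}[Type $\tilde G_2$]\label{thm G2}
There is a thick countable simplicial $\tilde G_2$-building $X$, with a non-elementary action of the free group on $a,b$, such that the following holds for every $\mu$ with support $\{a^{\pm1},b^{\pm1}\}$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu(a)+\mu(b)>1/2$, there is a unique stationary measure on $\chinf$.
\item If $\mu(a)+\mu(b)<1/2$, there are exactly two ergodic stationary measures on $\chinf$, and the support of one of them is not a minimal set.
\end{enumerate}
\end{thmi}

\subsection{Examples and comparison with algebraic groups}
For semisimple linear actions over a local field of characteristic zero, Benoist and Quint \cite{BQ14} proved that taking supports is a bijection from the ergodic stationary measures on projective space to the minimal sets. In particular, their number depends only on the support of $\mu$. Theorem \ref{thm G2} shows that both statements fail for affine buildings in general. Our example is not locally finite, and we do not know whether a locally finite one exists. We do not treat buildings of dimension at least 3.

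A product of two leafless trees $Y_1\times Y_2$ is a non-thick building of type $\tilde C_2$, and also of type $\tilde G_2$. The product of two simple random walks on free groups attains the bound $k=m/2$ of Theorem \ref{thm reg}. Now let $G=F_2\times H$, where $Y_1$ is the Cayley tree of $F_2$, and $H$ fixes a point of $Y_2$ and has no finite orbit of ends. Then $\mu$ is singular, $M$ is the image of $H$, and $k(K)=m/2$. If $H=\Z$ permutes a star of rays simply transitively, there is no stationary measure on $\chinf$. If $H=\Z_p$ acts on the first coordinate of $\partial Y_2=\Z_p\times\Z_p$, there is a continuum of ergodic ones. See \cite{Qui02} for Zariski-dense groups whose limit cone lies in a wall.

In Theorem \ref{thm A2}, it is not enough that the support generate $G$ as a group. In $\mathrm{SL}_3(\mathbb Q_p)$, let $\mu$ be the law of $g\cdot\mathrm{diag}(p^{-2},p,p)$, where $g$ is Haar-distributed in the first congruence subgroup. The group generated is open and unbounded, hence non-elementary. For each of the $p+1$ lines $L$ through $e_1$ in the projective plane over $\mathbb F_p$, the flags that reduce to $(e_1,L)$ form a compact set mapped into itself by $\supp\mu$. Each of these sets carries a stationary measure.

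\subsection{Structure of the proof}
As in \cite{LB24}, we combine barycenters in panel trees with the relative isometric ergodicity of Bader and Furman \cite{BF14}. We work on the Bernoulli shift and its extensions, where no admissibility is needed. The Furstenberg maps of \cite{BDL16} are replaced by a compactness argument for horofunctions, in the spirit of \cite{CL10,MT18}.

Non-elementarity forbids an equivariant point of $X$, and this restricts the equivariant configurations at infinity. If there is an equivariant wall, they all lie in the boundary of its parallel set. Stationary measures are then invariant under projectivities, much as in the invariance principle of \cite{AV10}; for projectivity groups of panel trees see \cite{BCL19}. If there is no equivariant wall, we prolong a shortest path from a backward vertex to a forward one. Since $m\leq6$, this either proves uniqueness or yields a single apartment that carries every limit measure.

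\subsection{Structure of the article}
Sections \ref{sec buildings} and \ref{sec boundary} contain the background on buildings and boundary theory. In Section \ref{sec compact} we construct stationary measures on vertices and on panel trees. Theorem \ref{thm sing} is proved in Section \ref{sec sing}, Theorem \ref{thm reg} in Section \ref{sec reg}, Theorems \ref{thm A2} and \ref{thm C2} in Section \ref{sec A2C2}, and Theorem \ref{thm G2} in Section \ref{sec G2}.

\section{Affine buildings of dimension 2}\label{sec buildings}

We use the definitions of \cite[Section 2]{LB24}, with the maximal atlas, and regard every point as special. The facts below are standard, see \cite[Section 4]{KL97}, \cite{Par00} and \cite{BH99}. Fix a basepoint $o\in X$.

\subsection{The spherical building at infinity}
The building $\bdinf$ is a bipartite graph of diameter $m$ and girth $2m$. Its edges are the chambers, and they have length $\pi/m$ for the Tits angle $\angle$. A \emph{path} is an edge path without backtracking, and its length is its number of edges. Paths of length at most $m$ are geodesics. A path of length $m+1$ lies in a unique apartment, and its extreme chambers are opposite. If two vertices $v\neq w$ are not opposite, $\proj_vw$ denotes the first chamber of the unique geodesic from $v$ to $w$.

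The cone topology makes $\bd X$ a Polish space, on which $\angle$ is lower semicontinuous. The set $\V$ of vertices is closed, and so is $\chinf$, identified with the set of midpoints of chambers. Opposition is an open relation on both. The Busemann function $b_\xi$ has asymptotic slope $-\cos\angle(\xi,\eta)$ along a ray to $\eta$.

For $x\in X$, the space of directions $\Sigma_xX$ is a generalized $m$-gon, and taking germs at $x$ is a type-preserving simplicial map $\bdinf\to\Sigma_xX$. If the germs of $\xi$ and $\eta$ are opposite, then $x$ lies on a line from $\xi$ to $\eta$. The derivative of $b_\xi$ at $x$ in a direction $\zeta$ is $-\cos\angle_x(\xi,\zeta)$. Two rays from $x$ to vertices of the same type either share an initial segment or make an angle at least $2\pi/m$. Hence, for $v\in\V$,
\begin{equation}\label{eq stable}
y\in[x,v)\ \Longrightarrow\ y\in[x,v')\quad\text{for all $v'\in\V$ close enough to $v$.}
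\end{equation}

\subsection{Panel trees and perspectivities}
The \emph{panel tree} $T_v$ is the set of rays to $v\in\V$, two rays being identified if they share a subray. It is a complete separable $\R$-tree, whose ends are the chambers containing $v$. The map $\pi_v\colon X\to T_v$, $x\mapsto[x,v)$, is $1$-Lipschitz and onto. If $w\neq v$ is not opposite $v$, then $\pi_v$ converges to the end $\proj_vw$ along every ray to $w$.

Let $v,w$ be opposite. The union $P(v,w)$ of the lines from $w$ to $v$ is closed and convex, and every ray to $v$ or $w$ eventually runs in it. It splits as $\R\times T_v$, with second projection $\pi_v$, and likewise as $\R\times T_w$. This defines the \emph{perspectivity} $[v,w]\colon T_v\to T_w$. In particular, $v$, $w$ and a point of $T_v$ determine a wall. By \eqref{eq stable}, a point of $P(v,w)$ lies in $P(v',w')$ for all $(v',w')$ close to $(v,w)$.

The boundary of $P(v,w)$ is the union $S(v,w)$ of the geodesics from $v$ to $w$ in $\bdinf$. Their midpoints form the \emph{equator}, a closed set of pairwise opposite points which is naturally homeomorphic to $\partial T_v$.

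\section{Boundary theory}\label{sec boundary}

\subsection{Equivariant maps and extensions}
Put $Z_n=\omega_0\cdots\omega_{n-1}$ and $Z_{-n}=\omega_{-1}^{-1}\cdots\omega_{-n}^{-1}$. An equivariant map satisfies $f(\omega)=Z_nf(\sigma^n\omega)$ for all $n\in\Z$. The substitution $(\omega_i)\mapsto(\omega_{-1-i}^{-1})$ replaces $\mu$ by the reflected measure $\check\mu$, preserves equivariance, and exchanges forward and backward. So every statement has a backward version. Since $\mu$ is generating, the support of a stationary measure is $G$-invariant.

\begin{lem}[Furstenberg \cite{Fur73}, see {\cite[Chapter 2]{BQ16}}]\label{lem furst}
Let $G$ act continuously on a Polish space $Y$. Then $\kappa\mapsto\int\kappa\,d\PP$ is an affine bijection from the forward maps $\Omega\to\prob(Y)$ onto the stationary measures on $Y$. Its inverse sends $\nu$ to the limit measure $\lim Z_n\nu$.
\end{lem}

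An \emph{extension} is a standard probability space with an invertible measure-preserving transformation and a factor map to $(\Omega,\PP,\sigma)$. Equivariant maps on an extension are defined by the same formula as on $\Omega$. By ergodicity of $\sigma$, an invariant subset of positive measure of an extension is again an extension, after normalization.

If $\kappa\colon\Omega\to\prob(Y)$ is equivariant, then $\Omega\times Y$, with the measure $\int\delta_\omega\otimes\kappa(\omega)\,d\PP$ and the map $(\omega,y)\mapsto(\sigma\omega,\omega_0^{-1}y)$, is an extension on which $y$ is equivariant. We call $y$ a \emph{sample} of $\kappa$. Several extensions or samples are always combined independently given $\omega$. Conversely, the conditional law given $\omega$ of an equivariant map on an extension is equivariant. The geometric operations that we apply to equivariant maps have Borel graphs, and are therefore Borel.

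\subsection{Relative isometric ergodicity}
The next lemma is a form of \cite[Theorem 2.7]{BF14}. We give the proof because $\mu$ is not assumed admissible.

\begin{lem}\label{lem rie}
Let $p\colon E\to Y$ be a $G$-map of standard Borel $G$-spaces. Assume that its fibers carry a $G$-invariant Borel family of separable metrics $d$. If $s\colon\Omega\to E$ is equivariant and $p\circ s$ is forward, then $s$ is forward. In particular, an equivariant point, defined on $\Omega$, of a forward finite set is forward.
\end{lem}
\begin{proof}
Let $\omega^{(n)}$ be obtained from $\omega$ by resampling the coordinates of index less than $-n$. For a fixed future, $s$ is a measurable map from the pasts to a separable metric space. It is thus a limit in probability of functions of finitely many coordinates. Hence $d(s(\omega),s(\omega^{(n)}))\to0$ in probability. The element $Z_{-n}$ is the same for $\omega$ and $\omega^{(n)}$, so this distance equals $d(s(\sigma^{-n}\omega),s(\sigma^{-n}\omega^{(n)}))$, whose law does not depend on $n$. Therefore $s(\omega)=s(\omega^{(0)})$ almost surely.
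\end{proof}

\begin{cor}\label{cor no point}
Let $G$ act continuously by isometries, without a fixed point, on a complete separable $\cat(0)$ space $Y$, for example $X$. Then no extension carries an equivariant point of $Y$. In particular, $Y$ carries no stationary measure.
\end{cor}
\begin{proof}
The conditional law of such a point is an equivariant map $\Omega\to\prob(Y)$, and $G$ preserves the Prokhorov metric. By Lemma \ref{lem rie} this map is both forward and backward. So it is constant, and its value is $G$-invariant. A ball of mass greater than $1/2$ meets all its translates. Thus $G$ has a bounded orbit and fixes its circumcenter.
\end{proof}

\begin{lem}\label{lem spread}
Let $\xi,\eta$ be independent random points of $\bd X$, each with a $\mu$-stationary or $\check\mu$-stationary law.
\begin{enumerate}[label=(\alph*)]
\item These laws have no atoms, so $\xi\neq\eta$ almost surely.
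\item If $\angle(\xi,\eta)\leq r$ almost surely, then $r\geq\pi/2$.
\item Almost surely, $\xi$ and $\eta$ are not adjacent vertices.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The atoms of maximal mass would form a finite $G$-invariant set.

(b) By semicontinuity, the support of the law of $\xi$ lies in a Tits ball of radius $r$. If $r<\pi/2$, it has a unique circumcenter \cite[II.2.7]{BH99}, which is fixed by $G$.

(c) Suppose that they are adjacent with probability $p>0$, and take independent copies $\xi_1,\xi_2,\eta_1,\eta_2$. By the Cauchy--Schwarz inequality, each $\xi_i$ is adjacent to each $\eta_j$ with probability at least $p^4$. By (a) this gives a cycle of length $4<2m$.
\end{proof}

The lemma applies to a uniformly chosen point of a forward or backward finite set.

\section{Compactifications and existence of stationary measures}\label{sec compact}

\subsection{The bundle of panel trees}
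For a separable metric space $Y$, let $L(Y)$ be the compact metrizable space of $1$-Lipschitz functions modulo constants, with pointwise convergence. Let $T$ be a complete separable $\R$-tree. Identify its points with their distance functions and its ends with their Busemann functions. These are the functions of the form $s\mapsto|s-s_0|+c$ on every segment, so $\hat T=T\cup\partial T$ is closed in $L(T)$; compare \cite{CHL07}. The Borel structures induced on $T$ and $\partial T$ are the usual ones. A compact $G$-space carries a stationary measure, so Corollary \ref{cor no point} gives the following.

\begin{lem}\label{lem tree action}
If $G$ acts continuously by isometries on $T$ without a fixed point, then $\partial T$ carries a stationary measure.
\end{lem}

Composing with $\pi_v$, we view $\hat T_v$ inside $L(X)$. Set
\[\T=\{(v,f)\in\V\times L(X)\mid f\in\hat T_v\}.\]

\begin{lem}\label{lem bundle}
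The map $((v,f),w)\mapsto(w,[v,w]f)$ is continuous where it is defined, and $\T$ is closed in $\V\times L(X)$. Every stationary measure on $\V$ lifts to a stationary measure on $\T$.
\end{lem}
\begin{proof}
The function $[v,w]f$ agrees with $f$ on $P(v,w)$ and is constant along rays to $w$. Let $(v_n,f_n,w_n)\to(v,f,w)$. Given $x\in X$, choose $y\in[x,w)\cap P(v,w)$. By \eqref{eq stable}, $y\in[x,w_n)\cap P(v_n,w_n)$ for large $n$. Then
\[([v_n,w_n]f_n)(x)=f_n(y)\longrightarrow f(y)=([v,w]f)(x).\]

Next let $(v_n,f_n)\in\T$ converge to $(v,f)\in\V\times L(X)$, and take $w$ opposite $v$. Along a subsequence, $[v_n,w]f_n$ converges to some $f'\in\hat T_w$. By continuity, $f=[w,v]f'\in\hat T_v$.

Finally, lift a stationary measure $\nu$ to a measure $\lambda$ on $\T$ by $v\mapsto(v,\pi_v(o))$. The Ces\`aro averages of $\mu^{*n}*\lambda$ project to $\nu$, so they are tight. Any limit point is a stationary lift.
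\end{proof}

A forward vertex $v$ is \emph{elliptic} if some extension carries an equivariant point of $T_v$.

\begin{lem}\label{lem elliptic}
Let $v$ be a forward vertex.
\begin{enumerate}[label=(\alph*)]
\item If $v$ is elliptic, then $T_v$ has a forward point, and every equivariant map $\Omega\to\prob(\partial T_v)$ is forward.
\item If $v$ is not elliptic, then every equivariant probability measure on $\partial T_v$ is carried by at most two ends, and a forward one exists.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Take the conditional law of the point given $\omega$, and then its barycenter, say the midpoint of its segment of medians. This is an equivariant point $t$ on $\Omega$, forward by Lemma \ref{lem rie}. Apply that lemma again, with the Prokhorov metric associated with the visual metric based at $t$.

(b) Three distinct ends determine a point of the tree, which proves the first assertion. For the second, lift the law of $v$ to $\T$. The limit measure of the lift is carried by $\hat T_v$ and gives no mass to $T_v$.
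\end{proof}

\subsection{Stationary measures on vertices}

\begin{prop}\label{prop exist}
There is a stationary measure on $\V$, hence on $\T$.
\end{prop}
\begin{proof}
Let $\varepsilon=\pi/(4m)$. Consider the points of $\bd X$ at angle $\varepsilon$ from a vertex of a fixed type, and let $H\subseteq L(X)$ be the closure of the set of their Busemann functions. This compact $G$-space carries a stationary measure. We construct a Borel $G$-map $H\to X\cup\bd X$. By Corollary \ref{cor no point}, the image measure is carried by $\bd X$. Sending each open chamber to its vertex of a fixed type then proves the proposition.

Let $f=\lim b_{\xi_n}\in H$, with all functions vanishing at $o$. An ultrapower $X^*$ of $(X,o)$ is an affine building of the same type \cite[Theorem 5.1.1]{KL97}, and the rays $[o,\xi_n)$ define a ray $[o,\xi)$ in it. For a ray $\gamma$ from $o$ with Busemann function $b$, the $\cat(0)$ inequality gives
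\[0\leq d(x,\gamma(s))-s-b(x)\leq d(o,x)^2/(2s).\]
Hence $f=b_\xi|_X$. For $x\in X$, let $a(x)$ be the distance in $\Sigma_xX^*$ from the germ of $\xi$ to the subgraph $\Sigma_xX$. It is zero or attained at a vertex, so it is zero or an odd multiple of $\varepsilon$. In particular $|a(x)-\pi/2|\geq\varepsilon$. If $a(x)>\pi/2$ for some $x$, then $x$ is the unique minimum of the convex function $f$, and we send $f$ to $x$.

Otherwise $f$ has a directional derivative at most $-\sin\varepsilon$ at every point. Let $\phi(R)$ be the infimum of $f$ on the closed ball $B_R$ of radius $R$ about $o$, and let $c=\frac12\sin\varepsilon$. Ekeland's variational principle gives $x\in B_R$ with $f(x)\leq-c\,d(o,x)$ and $f\geq f(x)-c\,d(x,\cdot)$ on $B_R$. The second property forces $d(o,x)=R$, so $\phi(R)\leq-cR$. By convexity, $\phi(R)/R$ is non-decreasing, with limit $-c_0<0$.

The set $N_R=\{x\in B_R\mid f(x)\leq1-c_0R\}$ is non-empty, convex, and at distance $R-o(R)$ from $o$. By the $\cat(0)$ inequality, its diameter is $o(R)$. For $R<R'$, the geodesic contraction towards $o$ of ratio $R/R'$ maps $N_{R'}$ into $N_R$. So the sets $N_R$ converge to a point $\xi_f\in\bd X$, at which $f$ has asymptotic slope $-c_0$. A ray from $o$ with asymptotic slope at most $-c_0$ meets every $N_R$. Thus $\xi_f$ is the unique minimum of the asymptotic slope of $f$, and we send $f$ to $\xi_f$.
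\end{proof}

\section{Stationary measures in the singular case}\label{sec sing}

\subsection{Equivariant walls}

\begin{prop}\label{prop wall}
Assume that some extension carries an equivariant wall $\ell$.
\begin{enumerate}[label=(\alph*)]
\item The endpoints of $\ell$ are a forward vertex $v_+$ and a backward vertex $v_-$. Almost surely, $Z_{\pm n}o\to v_\pm$ along a set of times $n\geq0$ of density one.
\item The measure $\mu$ is singular.
\item Every equivariant point of $\bd X$, on any extension, lies in $S(v_+,v_-)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Call the extension $\Omega'$. Endow $\{(\omega',x)\mid x\in\ell(\omega')\}$ with the measure of $\Omega'$ times length. This $\sigma$-finite measure is preserved by $(\omega',x)\mapsto(\sigma\omega',\omega_0^{-1}x)$. The Birkhoff averages of the integrable function $\mathbf 1_{d(o,x)\leq R}$ converge almost everywhere to an integrable invariant function. If this function were non-zero, it would be, up to a constant, the density of an extension carrying an equivariant point of $X$. By Corollary \ref{cor no point} it is zero. So $(Z_no)_{n\geq0}$ almost surely visits every bounded set with density zero.

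On the other hand, $d(Z_no,\ell(\omega'))=d(o,\ell(\sigma^n\omega'))$. By Birkhoff's theorem, the density of the times at which this exceeds $R$ tends to $0$ as $R\to\infty$. Hence every neighborhood in $X\cup\bd X$ of the pair of endpoints of $\ell$ is visited with density one.

Let $A_+$ be the set of points of $\bd X$ all of whose neighborhoods are visited by $(Z_no)_{n\geq0}$ with positive upper density. It is forward, and we have just seen that it is a non-empty set of endpoints of $\ell$. Define the backward set $A_-$ likewise. By Lemma \ref{lem spread}(a), these two sets are disjoint. So each consists of one endpoint, which proves (a).

(b) The vertex $v_+$ is elliptic, so $T_{v_+}$ has a forward point. Together with $v_\pm$ it determines an equivariant wall on $\Omega$.

(c) If $\xi\notin S(v_+,v_-)$, then $\angle(\xi,v_+)+\angle(\xi,v_-)>\pi$. So the derivative of the convex function $b_\xi|_\ell$ has distinct limits at the two ends of $\ell$. Subtract an affine function whose slope is the mean of these limits. The result attains its minimum on a compact segment, whose midpoint depends only on $\ell$ and $\xi$. If $\xi$ is equivariant, this contradicts Corollary \ref{cor no point}.
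\end{proof}

\subsection{Invariance under projectivities}
Assume for the rest of this section that $\mu$ is singular. The sets $\Lambda_\pm^\circ$ are $G$-invariant, open in $\Lambda_\pm$, and contain $v_\pm$ almost surely.

\begin{lem}\label{lem holonomy}
Let $\kappa$ be a forward point of $T_{v_+}$, or a forward probability measure on $\partial T_{v_+}$. There are continuous $G$-equivariant families $(\kappa_v)_{v\in\Lambda_+^\circ}$ and $(\check\kappa_w)_{w\in\Lambda_-^\circ}$ of objects of the same kind such that $\kappa=\kappa_{v_+}$ almost surely, and $[v,w]\kappa_v=\check\kappa_w$ for all opposite $v\in\Lambda_+$, $w\in\Lambda_-$.
\end{lem}
\begin{proof}
The map $\check\kappa=[v_+,v_-]\kappa$ is equivariant. Since $v_-$ is elliptic, $\check\kappa$ is backward, by Lemmas \ref{lem rie} and \ref{lem elliptic}. For a fixed past, the map $v\mapsto[v_-,v]\check\kappa$ is continuous on the open set of $v\in\Lambda_+$ opposite $v_-$. By Fubini's theorem, for almost every past, its value at $v_+$ is $\kappa$ for almost every future.

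Two such maps agree almost everywhere on their common domain, hence everywhere on it, because $\Lambda_+$ is the support of the law of $v_+$. Their domains cover $\Lambda_+^\circ$, since the corresponding values of $v_-$ are dense in $\Lambda_-$. So they glue to a continuous family $(\kappa_v)$. Construct $(\check\kappa_w)$ in the same way.

The identities $[v,w]\kappa_v=\check\kappa_w$ and $g\kappa_v=\kappa_{gv}$ hold almost everywhere. By continuity, they hold for all opposite pairs and all $g\in\supp\mu$. As $\mu$ is generating, the second holds for all $g\in G$. The same applies to $(\check\kappa_w)$.
\end{proof}

Applied to a forward point of $T_{v_+}$, the lemma gives $G$-equivariant families $t_\pm(v)\in T_v$, for $v\in\Lambda_\pm^\circ$, such that
\begin{equation}\label{eq t}
[v,w]\,t_+(v)=t_-(w)\qquad\text{for all opposite }v\in\Lambda_+,\ w\in\Lambda_-.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm sing}]
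(i) Let $v,v'\in\Lambda_+^\circ$. Since opposition is open, they have opposites $w,w'\in\Lambda_-$ which are both opposite almost every value of $v_+$. A common opposite of $w$ and $w'$ in $\Lambda_+$ then connects $v$ to $v'$ in the groupoid.

By \eqref{eq t}, $M$ fixes $t_+(v_0)$. So it acts isometrically on $\partial T_{v_0}$, for the complete separable visual ultrametric based at this point. An extreme invariant probability measure gives full mass to each $r$-neighborhood of the orbit of a point of its support. It is therefore carried by one orbit closure $K$. The balls of $K$ of a given radius are permuted transitively, so they have equal mass. Hence $K$ is compact and determines the measure. Conversely, giving equal mass to these balls defines the unique invariant probability measure on a compact orbit closure.

(ii) Let $\kappa$ be a forward measure on $\partial T_{v_+}$. The chambers $c_i(C)$, $i\leq j$, are determined by $v_+$ and $c_j(C)$. So the integers $j$ for which $(c_j)_*\kappa$ is forward form an interval containing $1$. For such a $j$, the vertex of a sample that is farther from $v_+$ has a stationary law and is independent of $v_-$. It makes an angle $(m-j)\pi/m$ with $v_-$. Lemma \ref{lem spread}(b) gives $j\leq m/2$.

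(iii) By Lemma \ref{lem holonomy}, a forward measure $\kappa$ on $\partial T_{v_+}$ is the transport of an $M$-invariant measure $\kappa_{v_0}$. Conversely, an $M$-invariant measure transports to a well-defined $G$-equivariant family $(\kappa_v)$, continuous by Lemma \ref{lem bundle}, and $\kappa_{v_+}$ is forward. This is an affine bijection, so the extreme forward measures on $\partial T_{v_+}$ are the $\kappa^K_{v_+}$.

Let $\nu$ be stationary on $\chinf$. By Proposition \ref{prop wall}(c), its limit measure is carried by the chambers $c_j(C)$. The index $j$ is determined by the distance to $v_+$, so it splits the limit measure into forward parts. If $\nu$ is ergodic, only one $j$ occurs. The limit measure is then $(c_j)_*\kappa$, where $\kappa$ is its projection to $\partial T_{v_+}$, which is forward.

Suppose that $(c_j)_*\kappa$ is forward and that $\kappa$ is the average of two forward measures $\kappa',\kappa''$. The density of $(c_j)_*\kappa'$ with respect to $(c_j)_*\kappa$ depends only on the chamber and on the future. So $(c_j)_*\kappa'$ is forward, and likewise $(c_j)_*\kappa''$. Since $c_j$ is injective, $(c_j)_*\kappa$ is extreme if and only if $\kappa$ is. Lemma \ref{lem furst} concludes the proof.
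\end{proof}

\section{Stationary measures in the regular case}\label{sec reg}

\subsection{Split actions}
Let $\Lambda\subseteq\V$ be $G$-invariant. A \emph{coherent family} on $\Lambda$ is a $G$-equivariant family $t(v)\in T_v$ such that $[v,v']t(v)=t(v')$ for all opposite $v,v'\in\Lambda$.

\begin{lem}\label{lem split}
Let $\Lambda_1,\Lambda_2\subseteq\V$ be non-empty closed $G$-invariant sets with $\angle\leq\pi/2$ on $\Lambda_1\times\Lambda_2$. Assume that one of them contains two opposite vertices. Then $\angle=\pi/2$ on $\Lambda_1\times\Lambda_2$, and distinct vertices of $\Lambda_i$ are opposite. Moreover, for $i=1,2$, either $\Lambda_i$ carries a stationary measure, or $\Lambda_{3-i}$ carries a coherent family.
\end{lem}
\begin{proof}
If $v,v'\in\Lambda_1$ are opposite, then $\Lambda_2$ lies in the equator of $S(v,v')$. So its points are pairwise opposite. As $\Lambda_2$ is infinite, we can exchange the roles of the two sets. This proves the first assertions.

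For $v\in\Lambda_1$, the map $\proj_v$ is a homeomorphism from $\Lambda_2$ onto a closed subset of $\partial T_v$. Let $Y_v\subseteq T_v$ be the closed convex hull of this subset. An isometry between two such trees is determined by its effect on ends. So the perspectivities identify all the $Y_v$ consistently with one tree $Y$, with $\partial Y=\Lambda_2$, and $G$ acts on $Y$ by isometries. The action is continuous on ends, hence on centers of triples of ends, hence on $Y$. A fixed point in $Y$ is a coherent family on $\Lambda_1$. If there is none, Lemma \ref{lem tree action} gives a stationary measure on $\Lambda_2$.
\end{proof}

\subsection{Boundary maps}
Assume for the rest of this section that $\mu$ is regular. By Proposition \ref{prop wall}(b), on every extension:
\begin{itemize}
\item[($*$)] if $u,u'$ are opposite equivariant vertices, then $T_u$ has no equivariant point, and so it does not have three distinct equivariant ends.
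\end{itemize}

\begin{lem}\label{lem apartment}
Assume that an extension carries an equivariant path of length $m+1$, and let $\Sigma$ be the apartment containing it. Then every equivariant vertex, on any further extension, lies in $\Sigma$.
\end{lem}
\begin{proof}
Restrict to the invariant event that the vertex $w$ is outside $\Sigma$. One of the first two vertices of the path is not opposite $w$. The geodesic from it to $w$ leaves $\Sigma$ at an equivariant vertex $u$. Then $u$ has an opposite in $\Sigma$ and lies in three distinct equivariant chambers, contrary to ($*$).
\end{proof}

\begin{lem}\label{lem forward}
There exist a forward vertex and a backward vertex.
\end{lem}
\begin{proof}
Take a stationary measure on $\T$. After restricting it, we may assume that it is carried by points of panel trees, or by ends. Let $(p_i)_{i\geq1}$ be samples of its limit measure. In the first case they give vertices, no two of which are opposite by ($*$). In the second case they give chambers. Let $D$ be the union of these simplices and of the geodesics joining their non-opposite vertices. In both cases $D$ is a connected graph, and its vertices are enumerated by countably many equivariant functions of $(p_i)$.

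Let $w$ be a sample of a backward measure on $\V$, which exists by Proposition \ref{prop exist}. It is independent of $(p_i)$ and its law has no atoms. So it almost surely avoids the countably many apartments spanned by paths of length $m+1$ in $D$. By Lemma \ref{lem apartment}, there is no such path. Hence $D$ is a tree of diameter at most $m$.

The center of $D$ is a symmetric function of the $p_i$. By the Hewitt--Savage law, applied conditionally on $\omega$, it depends only on the limit measure, so it is forward. If it is the midpoint of a chamber, take the vertex of a fixed type of this chamber. The backward case is symmetric.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm reg}]
The graph distance between a forward and a backward vertex is almost surely constant. Choose a forward vertex $u_+$ and a backward vertex $u_-$ for which this distance $r$ is minimal. By Lemma \ref{lem spread}(b), $m/2\leq r\leq m$.

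\emph{Step 1: prolonging the geodesic.} Suppose that $r<m$. The end $e=\proj_{u_+}u_-$ of $T_{u_+}$ is equivariant, and it is not forward, by minimality of $r$. So $u_+$ is not elliptic, and no forward finite set contains $e$. Apply Lemma \ref{lem elliptic}(b) to averages of $\delta_e$ and forward measures. It shows that there is exactly one forward measure on $\partial T_{u_+}$, namely the Dirac mass at a forward chamber $C_+\neq e$. Similarly we get a backward chamber $C_-$ at $u_-$. These two chambers prolong $[u_-,u_+]$ to a path of length $r+2$.

Suppose moreover that $r=m/2$, and let $\Lambda_1,\Lambda_2$ be the supports of the laws of $u_+,u_-$. By semicontinuity, $\angle\leq\pi/2$ on $\Lambda_1\times\Lambda_2$. Since $e$ is not forward, two vertices of $\Lambda_2$ are joined by a path of length $m$ through a value of $u_+$. So Lemma \ref{lem split} applies, and the action is split. A coherent family on $\Lambda_1$ would be continuous by Lemma \ref{lem bundle}, and would make $u_+$ elliptic. Hence $\Lambda_2$ carries a $\mu$-stationary measure. The injective map $\proj_{u_+}|_{\Lambda_2}$ sends its limit measure to $\delta_{C_+}$, so this limit measure is a Dirac mass. Thus $C_+$ begins a forward path of length $m/2$ from $u_+$. Likewise $C_-$ begins a backward path of length $m/2$ from $u_-$.

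Suppose finally that $r=m$. By ($*$), $u_+$ is not elliptic, and by minimality no neighbor of $u_+$ is forward. Lemma \ref{lem elliptic}(b) then gives a forward unordered pair of chambers at $u_+$. Likewise there is a backward pair at $u_-$. On the extension that orders the first pair, we can enter $u_+$ by one chamber and continue to $u_-$ by the other. This is an equivariant path of length $m+1$.

\emph{Step 2: the case without an apartment.} Suppose that no extension carries an equivariant path of length $m+1$. By Step 1, $m=6$ and $r=4$, and we have a path of length $6$ ending with $C_+$. Let $w$ be a sample of a forward measure on $\V$. If this measure is not carried by the vertices of $C_+$, condition it on the complement. If $w$ is closer to the vertex of $C_+$ other than $u_+$, the geodesic from that vertex to $w$ prolongs our path to length $7$, which is excluded. So $w$ is closer to $u_+$. Then the conditional law of $\proj_{u_+}w$ is a forward measure different from $\delta_{C_+}$, which is also excluded. Therefore the law of $C_+$ is the only stationary measure on $\chinf$, and the theorem holds with $k=1$.

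\emph{Step 3: the case with an apartment.} Otherwise let $\Sigma$ be as in Lemma \ref{lem apartment}. It contains every forward or backward finite subgraph of $\bdinf$, and it carries every limit measure on $\chinf$. A union of two forward finite subgraphs is again one, so there is a largest one, $I_+$. It contains the support of every limit measure. It contains a chamber by Step 1, and by maximality it contains the geodesic between any two of its non-opposite vertices. So it is connected. Define the backward graph $I_-$ in the same way. By Lemma \ref{lem spread}(a) and (c), $I_+$ and $I_-$ are disjoint arcs of the $2m$-cycle $\Sigma$, separated by two gaps of length at least $2$.

Assume that $r<m$. The forward chamber $C_+$ orients $I_+$, so all the vertices and all the chambers $\psi_1,\dots,\psi_k$ of $I_+$ are forward. The mass that a limit measure gives to $\psi_i$ is $\sigma$-invariant, hence constant. By Lemma \ref{lem furst}, the laws of the $\psi_i$ are exactly the ergodic stationary measures. The vertices of $I_-$ are likewise backward, so both gaps have length at least $r$. If $r>m/2$, we get $k\leq2m-2r-1$. This gives $k=1$ for $m=3,4$, and $k\leq3$ for $m=6$. If $r=m/2$, both arcs and both gaps have length at least $m/2$, so $k=m/2$.

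Assume that $r=m$. No neighbor of $u_+$ is forward. So $I_+$ and all limit measures are symmetric about $u_+$, since an asymmetry would single out a neighbor. Let $2k$ be the length of $I_+$, and let $\psi_i$ be the pair formed by the $i$-th chambers on the two sides of $u_+$. As before, the uniform measures on these pairs give exactly the ergodic stationary measures. The arc $I_-$ and the two gaps have length at least $2$, so $2k\leq2m-6$. In particular $k\leq m/2$.
\end{proof}

The proof also shows the following.

\begin{cor}\label{cor split}
If $m=4$, $\mu$ is regular and $k=2$, then the action is split.
\end{cor}

\section{Buildings of type $\tilde A_2$ and $\tilde C_2$}\label{sec A2C2}

\subsection{Uniqueness in type $\tilde A_2$}

\begin{proof}[Proof of Theorem \ref{thm A2}]
Suppose that $\mu$ is singular. In the projective plane $\bdinf$, call the vertices of $\Lambda_+$ points, so that those of $\Lambda_-$ are lines. The infinitely many lines of $\Lambda_-^\circ$ are not concurrent, since $G$ fixes no vertex. So three of them, $w_1,w_2,w_3$, are the lines of an apartment of $\bdinf$. Let $x$ be a point of the corresponding apartment of $X$.

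In $\Sigma_xX$ the germs of the $w_i$ form a triangle. So the germ of any $v\in\Lambda_+^\circ$ is opposite one of them, and $x\in P(v,w_i)$ for some $i$. By \eqref{eq t},
\[d(\pi_v(x),t_+(v))\leq c:=\max_i d(\pi_{w_i}(x),t_-(w_i)).\]
Applying this to $v$ and to $g^{-1}v$, we get $d(\pi_v(x),\pi_v(gx))\leq2c$ for all $g\in G$.

Fix $v\in\Lambda_+^\circ$. Almost surely $v_+\neq v$, and these two points are not opposite. By Proposition \ref{prop wall}(a) and Birkhoff's theorem, a subsequence of $(Z_nx)$ tends to $v_+$ within bounded distance of the equivariant wall. Its image under $\pi_v$ is unbounded, a contradiction.

So $\mu$ is regular. Theorem \ref{thm reg} gives $k=1$, and pairs do not occur because $m-3=0$. Two chambers of a projective plane are opposite if neither has its point on the line of the other. The last assertion thus follows from Lemma \ref{lem spread}(c).
\end{proof}

\subsection{Invariant subtrees in type $\tilde C_2$}
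Assume now that $m=4$. Every vertex has an opposite in its own orbit. Indeed, otherwise the orbit is an infinite set of vertices at pairwise distance $2$. Since the girth is $8$, they have a unique common neighbor, which $G$ fixes.

\begin{lem}\label{lem subtree}
Let $\Lambda\subseteq\V$ be a non-empty $G$-invariant set with a coherent family $t$. Assume that every pair of distinct vertices of $\Lambda$ is a limit of opposite pairs in $\Lambda$. Then $G$ preserves a singular subtree.
\end{lem}
\begin{proof}
For opposite $v,v'\in\Lambda$, let $\ell(v,v')$ be the wall joining them that is determined by $t$. Two such walls with a common endpoint share a ray to it.

Let $v_1,v_2,v_3\in\Lambda$ be pairwise opposite. The two walls ending at $v_i$ meet in a ray $[x_i,v_i)$. Suppose that these three rays are disjoint. Then the sides of the triangle $x_1x_2x_3$ lie on the three walls. The two sides at $x_i$ meet only at $x_i$ and point to vertices of the same type. So each angle is at least $\pi/2$, which is impossible in a $\cat(0)$ space. Hence two of the rays meet. A common point lies on all three walls, which therefore form a tripod.

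Next let $v_1\neq v_2$ in $\Lambda$ have a common opposite $w\in\Lambda$, and write $\ell(w,v_1)\cap\ell(w,v_2)=[x,w)$. Choose opposite vertices $v_1',v_2'\in\Lambda$ close to $v_1,v_2$. By \eqref{eq stable}, $\ell(w,v_i')$ passes through $x$, and $v_i'$ has the same germ at $x$ as $v_i$. So $x$ is the center of the tripod of $w,v_1',v_2'$. The germs of $v_1,v_2$ are thus opposite, and so are $v_1,v_2$.

Now let $v_1\neq v_2$ be arbitrary in $\Lambda$, with respective opposites $w_1,w_2\in\Lambda$. After a small perturbation, $w_1$ and $w_2$ are equal or opposite. Two applications of the previous paragraph show that $v_1$ and $v_2$ are opposite.

Fix $w\in\Lambda$. By the tripod property, the union of the walls $\ell(w,v)$ contains all the walls $\ell(v,v')$, so it is $G$-invariant. The geodesic between two of its points follows their rays to $w$ up to the point where these merge. So this union is a convex $\R$-tree, each segment of which lies in a wall. Its closure is a singular subtree.
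\end{proof}

\begin{lem}\label{lem minimal}
If $\mu$ is singular and $w\in\V$ has an opposite in $\Lambda_+$, then $\Lambda_-\subseteq\overline{Gw}$.
\end{lem}
\begin{proof}
Let $\ell$ be an equivariant wall. With positive probability, $w$ is opposite $v_+$. Then some line from $w$ to $v_+$ shares a ray to $v_+$ with $\ell(\omega)$. Let $U$ be a non-empty open subset of $\Lambda_-$, and choose $R$ such that $B=\{v_-\in U,\ d(o,\ell)\leq R\}$ has positive probability. By Birkhoff's theorem and Proposition \ref{prop wall}(a), there is a sequence of times $n$ along which $\sigma^n\omega\in B$ and $Z_no\to v_+$.

Let $x_n$ be the point of $\ell(\sigma^n\omega)=Z_n^{-1}\ell(\omega)$ closest to $o$. Then $d(o,x_n)\leq R$, and the rays from $x_n$ to $Z_n^{-1}w$ and to $v_-(\sigma^n\omega)\in U$ share segments whose lengths tend to infinity. Taking for $U$ smaller and smaller neighborhoods of a point of $\Lambda_-$ proves the lemma.
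\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C2}]
Suppose that $\mu$ is singular. Each vertex of $\Lambda_+$ has an opposite in $\Lambda_+$, so $\Lambda_-\subseteq\Lambda_+$ by Lemma \ref{lem minimal}. By symmetry, $\Lambda_\pm$ and $\Lambda_\pm^\circ$ are all equal to one set $\Lambda$. Opposite pairs are dense in $\Lambda\times\Lambda$, because $v_+$ and $v_-$ are independent and opposite. By \eqref{eq t}, perspectivities within $\Lambda$ exchange $t_+$ and $t_-$. So the midpoints of the segments $[t_+(v),t_-(v)]$ form a coherent family. By Lemma \ref{lem subtree}, $G$ preserves a singular subtree.

(i) Conversely, let $Y$ be an invariant singular subtree. By Lemma \ref{lem tree action}, $\partial Y$ carries a forward and a backward measure. Their samples are distinct, so they span an equivariant wall. By Proposition \ref{prop wall}, $\mu$ is singular and $\Lambda\subseteq\partial Y$. By Lemma \ref{lem minimal}, $\Lambda$ is the smallest non-empty closed invariant subset of $\partial Y$. Hence $\Lambda$ and $M$ do not depend on $\mu$.

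Let $E$ be the set of vertices at angle at most $\pi/2$ from every vertex of $\Lambda$. It is a closed invariant subset of the equator of $S(v,v')$, for all distinct $v,v'\in\Lambda$. So the sets $\proj_vE$ are closed, and the groupoid permutes them. If $K\subseteq\proj_{v_0}E$, then for $\kappa^K_{v_+}$-almost every $C$, the far vertex of $c_2(C)$ is the unique point of $E$ projecting to $C$. It does not depend on $v_-$, so $k(K)=2$. Conversely, if $k(K)=2$, the far vertex of a sample of $(c_2)_*\kappa^K_{v_+}$ is independent of $v_-$ and at angle $\pi/2$ from it. So it lies in $E$, and $K\subseteq\proj_{v_0}E$. Thus $k(K)$ does not depend on $\mu$.

(ii) If there is no invariant singular subtree, then $\mu$ is regular by the first paragraph. If the action is not split, $k=1$ by Corollary \ref{cor split}. If it is split, apply Lemma \ref{lem split} to $\Lambda_1=\overline{Gu}$ and $\Lambda_2=\overline{Gw}$. Lemma \ref{lem subtree} excludes coherent families, so both sets carry forward measures. Let $v_1,v_2$ be samples of them. The laws of $\proj_{v_1}v_2$ and $\proj_{v_2}v_1$ are stationary. They are mutually singular, because $\Lambda_1$ and $\Lambda_2$ are disjoint sets of vertices of the same type. So $k=2$.
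\end{proof}

\section{An example of type $\tilde G_2$}\label{sec G2}

\subsection{Construction of the building}
Let $F$ be the free group on $a,b$, let $S=\{a^{\pm1},b^{\pm1}\}$, and let $\mathsf T$ be the Cayley tree. Let $h\colon F\to\Z$ be the homomorphism with $h(a)=h(b)=1$.

We first define a piecewise Euclidean complex $Y$. Start from the unordered pairs $\{x,y\}$ of elements of $F$. We allow $x=y$, and write $x$ for $\{x,x\}$.
\begin{itemize}
\item If $s\in S$ and $ys$ is farther from $x$ than $y$ is, join $\{x,y\}$ to $\{x,ys\}$ by an edge. Its length is $2$ if $h(s)=1$, and $1$ otherwise.
\item For distinct edges $e,e'$ of $\mathsf T$, the pairs $\{x,y\}$ with $x\in e$, $y\in e'$ form a $4$-cycle. Fill it with a parallelogram whose angle is $2\pi/3$ at the nearest pair and at the farthest pair.
\item For each edge $xy$ of $\mathsf T$, glue a parallelogram along two of its sides to the path $x,\{x,y\},y$, with angle $2\pi/3$ at $\{x,y\}$.
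\end{itemize}
The group $F$ acts on $Y$. Each pair at distance at least $2$ is the farthest corner of exactly one parallelogram. So $Y$ is obtained from a subdivision of $\mathsf T$ by successively gluing discs along arcs, and it is simply connected.

The link at $\{x,y\}$, for $x\neq y$, is the complete bipartite graph $K_{4,4}$. On each side, one vertex corresponds to bringing $x$ and $y$ closer. An edge has length $\pi/3$ if it contains exactly one of these two vertices, and $2\pi/3$ otherwise. The link at $x\in F$ is the complete graph $K_4$ with edges of length $2\pi/3$, together with a pendant edge of length $\pi/3$ at each vertex. In both cases all cycles have length at least $2\pi$.

Tile each parallelogram by unit equilateral triangles and subdivide barycentrically. We obtain a complex $Y_0$ of triangles with angles $\pi/2,\pi/3,\pi/6$. All the angles at a vertex $z$ have the same value $\pi/m_z$, and the link of $z$ is a connected bipartite graph of girth at least $2m_z$. In the link of $1\in F$, each $s\in S$ gives a pendant path $\alpha_s,\beta_s,\gamma_s$, where $\alpha_s$ points to $\{1,s\}$. The vertices $\alpha_s$ are pairwise joined by paths of length $4$.

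We now complete $Y_0$ freely, in the spirit of the constructions of Tits and Ronan \cite{Ron86}. To pass from $Y_n$ to $Y_{n+1}$, glue a new triangle along every edge, respecting types. Moreover, for each vertex $z$ and each pair of vertices at distance $m_z+1$ in its link, glue a fan of $m_z-1$ new triangles around $z$ along the two corresponding edges.

Each step glues discs along arcs, so it preserves simple connectedness. It adds to the link of $z$ some pendant edges and some paths of length $m_z-1$. A cycle through one new path has length at least $2m_z$. A cycle through several has even length greater than $2m_z-2$. So links stay connected, with girth at least $2m_z$.

In $X=\bigcup Y_n$, all vertices of a link have infinite valency, and no two of them are at distance $m_z+1$. Hence the links are thick generalized $m_z$-gons. A simply connected complex of this type whose links are generalized polygons is a building \cite{Tit81}. So $X$ is a thick countable $\tilde G_2$-building, complete and separable. The construction is canonical, so $F$ acts on it by type-preserving automorphisms.

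For $s\neq s'$, the vertices $\beta_s$ and $\gamma_{s'}$ are at distance $7$ in the link of $1$ in $Y_0$. So they are joined in $Y_1$ by a new path of length $5$, and these new paths have disjoint interiors. Let $\Gamma(s,s')$ be the apartment of $\Sigma_1X$ formed by this path and the path $\beta_s,\alpha_s,\dots,\alpha_{s'},\beta_{s'},\gamma_{s'}$.

\subsection{Flat regions}
Let $(x_n)_{n\in\Z}$ be a line of $\mathsf T$, from $\eta$ to $\xi$. The parallelograms associated with its edges form a planar region $R(\eta,\xi)\subseteq Y$. We draw it so that the edges from $\{x_i,x_j\}$ to $\{x_i,x_{j+1}\}$, for $i\leq j$, have direction $30^\circ$, and those to $\{x_{i-1},x_j\}$ have direction $150^\circ$. Up to a translation,
\[x_n=\tfrac12\bigl(3\sqrt3\,n,\ h(x_n)\bigr).\]
The region contains everything on or above the polygonal line through the $x_n$. The slopes of this line are $\pm1/(3\sqrt3)$, which correspond to angles smaller than $11^\circ$. Since the links of $X$ have no cycle shorter than $2\pi$, a straight segment in $R(\eta,\xi)$ is a geodesic of $X$. So convex subsets of $R(\eta,\xi)$ are isometrically embedded in $X$. Their singular directions are the multiples of $30^\circ$.

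The rays of direction $15^\circ$ from the $x_n$ are asymptotic, and the one from $x_n$ depends only on $[x_n,\xi)$. Their endpoint is the midpoint of a chamber $C(\xi)$, which defines an $F$-equivariant map $C\colon\partial\mathsf T\to\chinf$. The direction $165^\circ$ gives $C(\eta)$. In particular, no two of the chambers $C(\xi)$ are opposite.

\begin{lem}
The action of $F$ on $X$ is non-elementary.
\end{lem}
\begin{proof}
The points $a^n$ lie on a straight line of regular direction. So $a$ is hyperbolic, and the parallel set of its axis is an apartment $A_a$ containing $1$. Its attracting chamber is $C(a^\infty)$, with germ $[\beta_a,\alpha_a]$ at $1$. Its repelling chamber has germ $[\beta_{a^{-1}},\gamma_{a^{-1}}]$. Hence $\Sigma_1A_a=\Gamma(a,a^{-1})$, and likewise $\Sigma_1A_b=\Gamma(b,b^{-1})$. These two cycles are disjoint. A point of $\bd X$ with finite orbit is fixed by powers of $a$ and $b$, so it lies in $\bd A_a\cap\bd A_b$, which is empty.
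\end{proof}

\subsection{The stationary measures}

\begin{proof}[Proof of Theorem \ref{thm G2}]
Let $\mu(a)+\mu(b)>1/2$. It suffices to prove (i) for $\mu$ and (ii) for $\check\mu$. The walks $Z_n$ and $Z_{-n}$ converge to distinct ends $\xi$ and $\eta$ of $\mathsf T$, which are respectively forward and backward.

Put $\tau=\mu(a)+\mu(b)-1/2$. Say that $y\in F$ is \emph{good} if the ray $(y_n)$ from $y$ to $\eta$ satisfies $h(y_n)\leq h(y)-\tau n$ for all $n\geq0$. By the law of large numbers, $h(Z_{-n})/n\to-2\tau$. The backward walk visits the $n$-th vertex $y_n$ of $[1,\eta)$ at a time at least $n$. So $h(y_n)+\tau n\to-\infty$, and this ray contains infinitely many good vertices.

Let $\tan\varepsilon=\tau/(3\sqrt3)$. At a good vertex $y$ of the line $(\eta,\xi)$, the region $R(\eta,\xi)$ contains the convex sector of directions $[15^\circ,180^\circ+\varepsilon]$. The boundary at infinity of this sector does not depend on $y$. It runs through an equivariant path of seven chambers
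\[C_1=C(\xi),\ C_2,\ \dots,\ C_6=C(\eta),\ C_7.\]
The chamber $C_1$ is forward. The chambers $C_6$ and $C_7$ are backward, since the part of the sector beyond the direction $150^\circ$ depends only on $[y,\eta)$. Complete the path to an apartment $\Sigma$, with chambers $C_1,\dots,C_{12}$.

For $s\in\{a,b\}$, let $E_s$ be the event that $\xi$ begins with $s$. For $s'\in\{a^{-1},b^{-1}\}$, let $E'_{s'}$ be the event that $\eta$ begins with $s'$ and that $1$ is good. The first event depends on the future and the second on the past. Both have positive probability. For the second, note that $Z_{-N}=(s')^N$ with positive probability, and that for almost every $\eta$, the end $(s')^N\eta$ has the required properties when $N$ is large.

On $E_s\cap E'_{s'}$, the germs at $1$ of $C_1,\dots,C_7$ form the path $\beta_s,\alpha_s,\dots,\gamma_{s'}$. So the germ of $\Sigma$ is $\Gamma(s,s')$. The germs of $C_2$ and $C_{12}$ change with $s'$, so these chambers are not forward. The germs of $C_5$ and $C_8$ change with $s$, so these chambers are not backward.

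No vertex of $\Sigma$ outside $C_1$ is forward, because the shortest path to it from $C_1$ begins with $C_2$ or $C_{12}$. If $\mu$ were singular, $\Sigma$ would lie in $S(v_+,v_-)$ and would contain $v_+$. Then $v_+$ would be a vertex of $C_1$, and both chambers of $\Sigma$ at $v_+$ would be forward by Lemma \ref{lem elliptic}(a). This is not the case, so $\mu$ is regular.

We are thus in Step 3 of the proof of Theorem \ref{thm reg}. The chambers of $\Sigma$ are equivariant on $\Omega$. By Lemma \ref{lem rie}, those of the arc $I_+$ are forward and those of $I_-$ are backward. Hence $I_+=C_1$ and $I_-=C_6\cup C_7$. So $\mu$ has a unique stationary measure, and $\check\mu$ has exactly two ergodic ones.

It remains to show that the support $\Lambda$ of the law of $C_7$ is not minimal. On $E'_{s'}$, the germ of $C_7$ is $[\beta_{s'},\gamma_{s'}]$. The germs for $s'=a^{-1}$ and $s'=b^{-1}$ are opposite: they prolong the new path from $\beta_{a^{-1}}$ to $\gamma_{b^{-1}}$ to a path of length $7$. So $\Lambda$ contains two opposite chambers. It also contains a chamber $D$ opposite the repelling chamber of $a$. The apartment spanned by these last two chambers shares a repelling sector with $A_a$, so $a^nD\to C(a^\infty)$. Hence $\Lambda$ contains the orbit closure of $C(a^\infty)$. This orbit closure contains no opposite pair, so it is a proper closed invariant subset of $\Lambda$.
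\end{proof}

\end{document}
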